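# A short, self-contained proof of the Lecué–Mendelson theorem on subgaussian classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Lecué–Mendelson oracle inequality for empirical risk minimization from first principles, with explicit constants. A regularized square root of the empirical risk has subgaussian increments, and this single process replaces both the quadratic and the multiplier process of earlier proofs. We also give a short proof of the Gaussian comparison inequality that bounds this process, so the majorizing measure theorem is not assumed.

## 1. The theorem and what is new

Let $(X_i,Y_i)_{i\le N}$ be independent copies of $(X,Y)$, with $X\sim\mu$. Write $P$ for expectation, $P_N$ for the sample mean, and $\|\cdot\|$ for the $L_2(\mu)$ norm. Let
$$\|U\|_{\psi_2}=\inf\{a>0:\mathbb E e^{U^2/a^2}\le2\}.$$
This is a norm, and $\mathbb EU^2\le\|U\|_{\psi_2}^2$. A class $F\subset L_2(\mu)$ is *$L$-subgaussian* if $\|f-f'\|_{\psi_2}\le L\|f-f'\|$ for all $f,f'\in F\cup\{0\}$.

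Put $R(f)=P(f(X)-Y)^2$ and $R_N(f)=P_N(f(X)-Y)^2$. Let $f^*$ and $\hat f$ minimize $R$ and $R_N$ over $F$, and set $\mathcal E(f)=R(f)-R(f^*)$. With $G$ the canonical Gaussian process on $L_2(\mu)$, define
$$w(r)=\sup\Big\{\mathbb E\max_{h\in T}G_h:\ T\subset F-F\text{ finite},\ \|h\|\le r\text{ on }T\Big\},$$
$$s^*=\inf\{r>0:w(r)\le\eta r^2\sqrt N\},\qquad r^*=\inf\{r>0:w(r)\le Qr\sqrt N\}.$$
As in [LM], these two sets are assumed nonempty. We use the usual separability convention, tacit in [LM], that suprema of the processes considered are determined by countable subsets.

**Theorem A.** *Let $L\ge1$, let $F$ be convex and $L$-subgaussian, and suppose $\|Y-f^*(X)\|_{\psi_2}\le\sigma$. Set $c=1/2160$, $\eta=c/(L\sigma)$ and $Q=c/L^2$.*

1. *If $\sigma\ge Lr^*$, then $\mathcal E(\hat f)\le (s^*)^2$ with probability at least $1-2e^{-N\eta^2(s^*)^2}$.*
2. *If $\sigma\le Lr^*$, then $\mathcal E(\hat f)\le (r^*)^2$ with probability at least $1-2e^{-NQ^2}$.*

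*Hence $\mathcal E(\hat f)\le\max(s^*,r^*)^2$ with probability at least $1-2e^{-N\min(\eta s^*,Q)^2}$.*

This is Theorem A of [LM] with $c_1=c_2=c$, $c_3=L$, $c_4=1$, and prefactor 2 in place of 6. The noise may depend on $X$ and need not be centered. When $\sigma=0$, read $\eta=\infty$ and $s^*=0$; the assertion is then part 2.

### Previous proofs

Lecué and Mendelson split the excess loss into a quadratic part and a multiplier part. They rely on three substantial results:

- a chaining theorem for quadratic processes (Bednorz, Dirksen [D], Mendelson [M2]);
- a chaining theorem for multiplier processes [M2];
- Talagrand's majorizing measure theorem [T], which converts both bounds into Gaussian widths.

The simplest alternatives I know replace the first result by the small-ball method [M1] or, for linear classes, by the matrix deviation inequality [S, LMPV]. They still need a multiplier estimate and Talagrand's theorem.

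### What is new

**One process instead of two.** The function $\hat f$ also minimizes $\sqrt{b^2+R_N(f)}$. For suitable $b$, the deviation of this quantity from $\sqrt{b^2+R(f)}$ has subgaussian increments near $f^*$ (Lemma 1). Both fixed points then come from one inequality. No splitting of the loss, symmetrization, contraction, small-ball estimate or mixed-tail chaining is needed.

The idea that a square root improves increments comes from [S, LMPV]. Here it is applied to the whole residual $f(X)-Y$, and the term $b^2$ is what permits arbitrary subgaussian noise.

**No deep input.** Lemma 2 is the tail form of Talagrand's comparison theorem. Its statement is classical, and a reader willing to quote it can skip Section 3. We prove it directly, by chaining along nearest points to noisy copies of the maximizer.

That argument borrows two ideas. One is chaining with relative entropy [AAV, ZTL, Li]. The other is the relation between Gaussian width and integrated least-squares error, which I recall from Zadik [Z] and related work of Pathak and Zhivotovskiy; a similar telescoping appears in [vH]. The arrangement below combines them through one explicit change of measure, without partitions, majorizing measures or rate-distortion functions.

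Attributions are from memory, as I could not search the literature.

## 2. The square root has subgaussian increments

For a function $u$ of $(X,Y)$, let $J(u)=\sqrt{1+Pu^2}-\sqrt{1+P_Nu^2}$.

**Lemma 1.** *If $\|u\|_{\psi_2},\|v\|_{\psi_2}\le1$, then*
$$\|J(u)-J(v)\|_{\psi_2}\le \frac{20}{\sqrt N}\,\|u-v\|_{\psi_2}.$$

*Proof.* We may assume $d=\|u-v\|_{\psi_2}>0$. Put $h=(u-v)/d$ and
$$M=\max\big\{|(P_N-P)q|:\ q\in\{u^2,v^2,h^2,hu,hv\}\big\}.$$
Let $S=\sqrt{1+Pu^2}+\sqrt{1+Pv^2}$, and define $S_N$ likewise with $P_N$. Then
$$\Delta:=\frac{J(u)-J(v)}d=\frac{P[h(u+v)]}{S}-\frac{P_N[h(u+v)]}{S_N}.$$

We bound $\Delta$ in two ways. Since $S,S_N\ge2$, $|S-S_N|\le M$ and $|P[h(u+v)]|\le2$,
$$|\Delta|\le \frac{2M}{S_N}+\frac{2M}{SS_N}\le\frac32M.$$
By Cauchy–Schwarz in each numerator,
$$|\Delta|\le\sqrt{Ph^2}+\sqrt{P_Nh^2}\le1+\sqrt{1+M}.$$
Use the first bound when $M\le1$ and the second otherwise. This gives $|\Delta|\le3V$, where $V=\min(M,\sqrt M)$.

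The rest is Bernstein's scalar argument. Each of the five functions $q$ satisfies $Pe^{|q|}\le2$, because $|ab|\le(a^2+b^2)/2$. For $|\lambda|\le1$, the exponential series gives
$$Pe^{\lambda q}\le1+\lambda Pq+\lambda^2P(e^{|q|}-1)\le e^{\lambda Pq+\lambda^2}.$$
Markov's inequality with $\lambda=\pm\min(x,1)/2$ and a union bound yield
$$\Pr(V>x)=\Pr\big(M>\max(x,x^2)\big)\le10e^{-Nx^2/4}\qquad(x>0).$$
Thus $\mathbb Ee^{NV^2/44}\le1+10\int_0^\infty e^{y-11y}\,dy=2$. Since $3\sqrt{44}<20$, the lemma follows. ∎

## 3. Gaussian comparison

If a probability law $\mathbf P$ has density $\Lambda$ with respect to a law $\mathbf P'$, then $\mathbf E[e^V/\Lambda]\le\mathbf E'e^V$. Jensen's inequality therefore gives the standard bound
$$\mathbf EV\le\mathbf E\log\Lambda+\log\mathbf E'e^V.\tag{1}$$

**Lemma 2.** *Let $T$ be a finite subset of the Euclidean ball of radius $r>0$ about $0$ in $\mathbb R^n$, with $0\in T$. Let $W=\mathbb E\max_{t\in T}\langle g,t\rangle$, where $g$ is standard Gaussian. Suppose that $Z_0=0$ and $\|Z_s-Z_t\|_{\psi_2}\le|s-t|$ for all $s,t\in T$. Then, for $x>0$,*
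$$\Pr\Big(\max_{t\in T}Z_t>14W+4rx\Big)\le2e^{-x^2}.$$

*Proof.* Call this event $A$, and assume $p=\Pr(A)>0$. Set
$$\ell=\log(2/p),\qquad a_k=2^k\frac{\sqrt\ell}{2r}\quad(k\ge0).$$
Let $\tau$ be the maximizer of $t\mapsto Z_t$, and let $\pi(y)$ be the point of $T$ nearest to $y$. Break ties by a fixed ordering of $T$.

Under a new law $\mathbf P$, draw $Z$ conditioned on $A$, and independently draw i.i.d. standard Gaussian vectors $g_1,g_2,\dots$. Define
$$y_k=\tau+g_k/a_k,\qquad \tau_k=\pi(y_k)\quad(k\ge1),\qquad\tau_0=0,$$
and put $e_k=\mathbf E|\tau_k-\tau|^2$. We bound $\mathbf EZ_\tau$ by following the chain $\tau_0,\tau_1,\dots$.

**Step 1: the width controls the errors $e_k$.** With $g$ independent of $\tau$, set
$$\Phi(a)=\mathbf E\max_{t\in T}\Big\{\langle g,t-\tau\rangle-\frac a2|t-\tau|^2\Big\}.$$
Taking $t=\tau$ shows that $\Phi\ge0$, and dropping the penalty shows that $\Phi\le W$.

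For $g=g_k$ and $a=a_k$, the maximum is attained at $\tau_k$, as one sees by expanding $|t-y_k|^2$. Using the same point as a candidate for $a_{k-1}=a_k/2$ gives
$$\Phi(a_{k-1})\ge\Phi(a_k)+\tfrac14a_ke_k\qquad(k\ge1).$$
These inequalities telescope. Since $e_0\le r^2$,
$$\Sigma:=\sum_{k\ge0}a_ke_k\le a_0r^2+4W.\tag{2}$$

**Step 2: the errors control the increments.** Put
$$U_k=\frac{Z_{\tau_k}-Z_{\tau_{k-1}}}{|\tau_k-\tau_{k-1}|},\qquad\text{with }0/0=0.$$
Consider a second law $\mathbf P'$. Under it, $Z$ has its original, unconditioned distribution, and the chain is generated without reference to $Z$:
$$\tau_0=0,\qquad y_k=\tau_{k-1}+g_k/a_k,\qquad\tau_k=\pi(y_k).$$
The chain is now independent of $Z$, so the hypothesis gives $\mathbf E'e^{U_k^2}\le2$.

The law of $(Z,y_1,\dots,y_k)$ under $\mathbf P$ has the following density with respect to its law under $\mathbf P'$:
$$\Lambda_k=\frac{\mathbf 1_A}{p}\prod_{j=1}^k\exp\Big(\frac{a_j^2}2\big(|y_j-\tau_{j-1}|^2-|y_j-\tau|^2\big)\Big).$$
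Under $\mathbf P$, the $j$-th exponent equals
$$\tfrac12a_j^2|\tau-\tau_{j-1}|^2+a_j\langle g_j,\tau-\tau_{j-1}\rangle.$$
The last term has mean zero, because $g_j$ is independent of $(\tau,\tau_{j-1})$. Hence (1) gives
$$\mathbf EU_k^2\le\ell+\frac12\sum_{j=1}^ka_j^2e_{j-1}.\tag{3}$$

**Step 3: summation.** By the arithmetic–geometric mean inequality,
$$Z_{\tau_k}-Z_{\tau_{k-1}}\le \frac{U_k^2}{a_k}+\frac{a_k}4|\tau_k-\tau_{k-1}|^2.$$
Also $\mathbf E|\tau_k-\tau_{k-1}|^2\le2(e_k+e_{k-1})$.

By (2), $e_k\to0$. Since $T$ is finite and $\max_t|Z_t|$ is integrable, $\mathbf EZ_{\tau_k}\to\mathbf EZ_\tau$. Sum over $k$, using (3), the identity $\sum_{k\ge j}1/a_k=2/a_j$, and then (2):
$$\begin{aligned}
\mathbf EZ_\tau&\le\frac{\ell}{a_0}+\sum_{j\ge1}a_je_{j-1}+\frac12\sum_{k\ge1}a_k(e_k+e_{k-1})\\
&\le\frac\ell{a_0}+\frac72\Sigma\ \le\ 14W+4r\sqrt\ell .
\end{aligned}$$
But $Z_\tau>14W+4rx$ holds $\mathbf P$-almost surely. Hence $\ell>x^2$, that is, $p<2e^{-x^2}$. ∎

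## 4. Proof of Theorem A

**Step 1: the fixed points.** The set $F-F$ is star-shaped about $0$, so $w(r)/r$ is nonincreasing. Therefore $w(r)\le Qr\sqrt N$ for $r>r^*$, and $w(r)\le\eta r^2\sqrt N$ for $r>s^*$.

Fix $r>\rho:=\max(r^*,s^*)$, and put $b=\sigma+Lr$ and $m=\min(\eta r,Q)$. Then
$$w(r)\le rm\sqrt N,\qquad m=\frac{cr}{L\max(\sigma,Lr)}\le\frac{2cr}{Lb}.\tag{4}$$

**Step 2: one uniform bound.** On $F_r=\{f\in F:\|f-f^*\|\le r\}$ we have $\|f(X)-Y\|_{\psi_2}\le b$, and in particular $R(f)\le b^2$. Define
$$Z_f=\sqrt{b^2+R(f)}-\sqrt{b^2+R_N(f)}=b\,J\Big(\frac{f(X)-Y}b\Big).$$
By Lemma 1, $\|Z_f-Z_{f'}\|_{\psi_2}\le20L\|f-f'\|/\sqrt N$ on $F_r$.

A finite subset of $F_r-f^*$ spans a Euclidean space and has Gaussian width at most $w(r)$. Apply Lemma 2 to $\frac{\sqrt N}{20L}(Z_f-Z_{f^*})$ with $x=m\sqrt N$, and pass to an increasing union of finite sets. By (4), with probability at least $1-2e^{-Nm^2}$,
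$$\sup_{f\in F_r}(Z_f-Z_{f^*})\le360Lrm\le\frac{720\,c\,r^2}{b}=\frac{r^2}{3b}.\tag{5}$$

**Step 3: convexity.** Let $\xi=f^*(X)-Y$. For $f\in F$, $h=f-f^*$ and $\theta\in[0,1]$,
$$0\le\mathcal E(f^*+\theta h)=\theta^2\|h\|^2+2\theta P[\xi h].$$
Letting $\theta\downarrow0$ gives $P[\xi h]\ge0$. Hence $\|f-f^*\|^2\le\mathcal E(f)$ on $F$.

Suppose that $\mathcal E(\hat f)>r^2$. Some $f$ on the segment $[f^*,\hat f]$ then has $\mathcal E(f)=r^2$, and so $f\in F_r$. Convexity of $R_N$ gives $R_N(f)\le R_N(f^*)$. Therefore
$$Z_f-Z_{f^*}\ge\sqrt{b^2+R(f)}-\sqrt{b^2+R(f^*)}\ge\frac{r^2}{2\sqrt2\,b}>\frac{r^2}{3b},$$
and (5) fails. We have proved that
$$\Pr\big(\mathcal E(\hat f)>r^2\big)\le2e^{-N\min(\eta r,Q)^2}\qquad\text{for every }r>\rho.\tag{6}$$

**Step 4: the two cases.** Note that $Q/\eta=\sigma/L$.

- If $r>\max(r^*,\sigma/L)$, then $w(r)\le Qr\sqrt N\le\eta r^2\sqrt N$.
- If $0<r<\min(r^*,\sigma/L)$, then $w(r)>Qr\sqrt N>\eta r^2\sqrt N$.

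Thus $s^*$ lies between $r^*$ and $\sigma/L$.

If $\sigma\ge Lr^*$ and $\sigma>0$, then $\rho=s^*$ and $\eta s^*\le Q$. If $\sigma\le Lr^*$, then $\rho=r^*$ and $\eta r\ge Q$ for all $r>\rho$. Letting $r\downarrow\rho$ in (6) gives parts 1 and 2 respectively. ∎

## 5. Complements

The proof of Theorem A is complete. The same tools also recover the two results that accompany it most closely in [LM]. Their separate constant-confidence bounds, Theorems B and C, are not treated here.

### 5.1 The matching lower bound (Theorems A′ and A″)

Consider the targets $Y^f=f(X)+\zeta$ for $f\in F$, where $\zeta\sim\mathcal N(0,\sigma_0^2)$ is independent of $X$ and $\sigma_0>0$. The following is Theorem A′ in its precise form, Theorem 3.1 of [LM]. The proof is Le Cam's two-point argument.

**Proposition.** *Let $F$ be star-shaped about one of its points, and let $0<\delta\le1/4$. Suppose that, for every target $Y^f$, a procedure $\tilde f$ has excess risk at most $\varepsilon$ with probability at least $1-\delta$. Then*
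$$\varepsilon\ge\min\Big\{\frac{\sigma_0^2\log(1/\delta)}{8N},\ \frac{\operatorname{diam}(F)^2}4\Big\}.$$

*Proof.* Assume $2\sqrt\varepsilon<\operatorname{diam}F$, and take $d$ strictly between these numbers. Since $F$ is connected, it contains $f,f'$ with $\|f-f'\|=d$. The corresponding sample laws $\mathbf P,\mathbf P'$ satisfy $\mathbf E\log\Lambda=Nd^2/(2\sigma_0^2)$.

The event $A=\{\|\tilde f-f\|^2\le\varepsilon\}$ has $\mathbf P(A)\ge3/4$ and $\mathbf P'(A)\le\delta$. Apply (1) to $V=\log(1/\delta)\mathbf 1_A$:
$$\tfrac34\log(1/\delta)\le \frac{Nd^2}{2\sigma_0^2}+\log2.$$
Use $\log2\le\frac12\log(1/\delta)$ and let $d\downarrow2\sqrt\varepsilon$. ∎

Now let $F$ be convex and $L$-subgaussian. Theorem A applies with $\sigma=2\sigma_0$ and gives the upper half of Theorem A″.

For the lower half, assume $s^*<\operatorname{diam}(F)/2$. This condition is implicit in the deduction of A″ from A′ in [LM]. Some such condition is necessary, since every $F$-valued procedure has accuracy $\operatorname{diam}(F)^2$. We claim that accuracy $(s^*)^2$ forces
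$$\delta\ge\exp\big(-32L^2c^{-2}\,N\eta^2(s^*)^2\big).$$

For $\delta\le1/4$ this is the Proposition, so it suffices to check that the right side is below $1/4$. For $s^*<s<\operatorname{diam}F$, the set $F-F$ contains a pair $\pm h$ of norm $s$. Hence $s\sqrt{2/\pi}\le w(s)\le\eta s^2\sqrt N$. Letting $s\downarrow s^*$ gives $N\eta^2(s^*)^2\ge2/\pi$, which is enough.

### 5.2 The two-sided ratio estimate

Section 2 of [LM] replaces convexity by two assumptions: $F-F$ is star-shaped about $0$, and $\|f-f^*\|^2\le B\mathcal E(f)$ on $F$ for some $B\ge1$. The proof there also uses that $F-F$ is $L$-subgaussian, which is automatic for convex $F$. We make these three assumptions and take $c=1/(10240B)$.

Steps 1 and 4 of Section 4 are unchanged. Since $w$ is nondecreasing, (4) holds for every positive $r\ge\rho$. For $h\in H=\{h\in F-F:\|h\|\le r\}$, put
$$\alpha_h=\sqrt{b^2+R(f^*+h)},\qquad\beta_h=\sqrt{b^2+R_N(f^*+h)},\qquad z_h=\alpha_h-\beta_h.$$
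Apply Step 2 to $\pm z$, and Lemma 1 with $v=0$. With probability at least $1-6e^{-Nm^2}$,
$$\sup_{h\in H}|z_h-z_0|\le360Lrm,\qquad|z_0|\le20bm.$$
On this event $\beta_h\le3b$. Since $|\alpha_h-\alpha_0|\le r$,
$$\begin{aligned}|(P-P_N)(h^2+2\xi h)|&=|(z_h-z_0)(\beta_h+\beta_0)+(\alpha_h-\alpha_0)(z_h+z_0)|\\&\le2560Lrbm\le r^2/(2B).\end{aligned}$$
Because $H=-H$, the same bound holds for $|(P-P_N)h^2|+2|(P-P_N)\xi h|$.

If $\mathcal E(f)\ge r^2/B$, take $\theta=r/\sqrt{B\mathcal E(f)}\le1$ and $h=\theta(f-f^*)\in H$. Rescaling gives
$$|R_N(f)-R_N(f^*)-\mathcal E(f)|\le\theta^{-2}\frac{r^2}{2B}=\frac12\mathcal E(f),$$
simultaneously for all such $f$. This is the ratio estimate.

## References

These are given for credit only. No proof above depends on them.

- [AAV] A. Asadi, E. Abbe, S. Verdú, *Chaining mutual information and tightening generalization bounds*, NeurIPS, 2018.
- [D] S. Dirksen, *Tail bounds via generic chaining*, Electron. J. Probab., 2015.
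- [Li] J. Liu, *Simple and sharp generalization bounds via lifting*, preprint, 2025.
- [LM] G. Lecué, S. Mendelson, *Learning subgaussian classes: upper and minimax bounds*, arXiv, 2013.
- [LMPV] C. Liaw, A. Mehrabian, Y. Plan, R. Vershynin, *A simple tool for bounding the deviation of random matrices on geometric sets*, GAFA Seminar Notes, 2017.
- [M1] S. Mendelson, *Learning without concentration*, J. ACM, 2015.
- [M2] S. Mendelson, *Upper bounds on product and multiplier empirical processes*, Stochastic Process. Appl., 2016.
- [S] G. Schechtman, *Two observations regarding embedding subsets of Euclidean spaces in normed spaces*, Adv. Math., 2006.
- [T] M. Talagrand, *Regularity of Gaussian processes*, Acta Math., 1987.
- [vH] R. van Handel, *Chaining, interpolation and convexity II: the contraction principle*, Ann. Probab., 2018.
- [Z] I. Zadik, *A Bayesian proof and interpretation of Talagrand's majorizing measure theorem*, preprint, 2026.
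- [ZTL] R. Zhou, C. Tian, T. Liu, *Stochastic chaining and strengthened information-theoretic generalization bounds*, ISIT, 2022.
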